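\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sym}{Sym}

\title[Thompson's question and M\"uller's conjecture]{Infinitely many primitive counterexamples to Thompson's question on derangements, and a disproof of M\"uller's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thompson asked whether, in a finite primitive permutation group, any point $\alpha$ can be mapped to any other point $\beta$ by a derangement (Kourovka Notebook, Problem 8.75). M\"uller found one counterexample. We show that there are infinitely many, and we describe all primitive counterexamples in terms of the almost simple ones. We then show that each counterexample is the action on a block system of a transitive group in which every element mapping $\alpha$ to $\beta$ has \emph{exactly} one fixed point, for suitable $\alpha\ne\beta$. This disproves a conjecture of M\"uller (Kourovka Notebook, Problem 21.99), which fails even for soluble groups. More generally, the numbers of fixed points of the elements mapping $\alpha$ to $\beta$ can be prescribed arbitrarily.
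\end{abstract}

\maketitle

\section{Introduction}

All groups and sets are finite, and groups act on the left. If $G$ acts on $\Omega$ and $\alpha,\beta\in\Omega$, the \emph{transporter} from $\alpha$ to $\beta$ is
\[
G_{\alpha\to\beta}=\{g\in G: g\alpha=\beta\}.
\]
We write $\Fix(g)$ for the set of fixed points of $g$. A \emph{derangement} is an element without fixed points. We call the pair $(\alpha,\beta)$ \emph{blocked} if $\alpha\neq\beta$ and $G_{\alpha\to\beta}$ contains no derangement. This relation is symmetric and $G$-invariant.

\subsection*{Previous results}
Problem 8.75 of the Kourovka Notebook \cite{KN}, attributed to J.~G.~Thompson, asks in effect whether a primitive group can have a blocked pair. M\"uller showed that it can.

\begin{theorem}[M\"uller {\cite[Theorem 1.2]{M1}}]\label{t:muller}
The group $T={}^3D_4(2)$ acts primitively on the set $\Gamma_0$ of the $4{,}064{,}256$ cosets of a subgroup $C_{13}\rtimes C_4$, and this action has a blocked pair.
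\end{theorem}

As far as we know, this was the only known primitive example. M\"uller proved that there is none with socle $\mathrm{PSL}_2(q)$ \cite{M2}. Together with his computer search \cite{M1}, this shows that there is no other almost simple example whose socle has order at most $20{,}158{,}709{,}760$. Examples of product type were considered unlikely in \cite{M1}.

In M\"uller's example, $48$ of the $52$ elements of the transporter have exactly one fixed point. He conjectured that this can never happen for all the elements, even in an imprimitive group (\cite[Remark (f)]{M1}, \cite[Problem 21.99]{KN}):

\begin{quote}
If $G$ is transitive on $\Omega$ and $\alpha\ne\beta$, then some element of $G_{\alpha\to\beta}$ has a number of fixed points different from $1$.
\end{quote}

As he explains, this statement would imply Frobenius' theorem on Frobenius kernels by a counting argument.

\subsection*{New results}
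We strengthen Theorem~\ref{t:muller} in two directions. The first replaces the single example by infinitely many, and reduces Thompson's question exactly to the almost simple case. The component of a group of product type is recalled in Section~\ref{s:primitive}.

\begin{theorem}\label{t:primitive}
\leavevmode
\begin{enumerate}
\item[(a)] For every $m\ge2$ and every transitive $P\le\Sym(m)$, the group $T\wr P$ in its product action on $\Gamma_0^m$ is primitive and has a blocked pair.
\item[(b)] A primitive group that is not almost simple has a blocked pair if and only if it is of product type with an almost simple component, and that component has a blocked pair.
\end{enumerate}
\end{theorem}

Using M\"uller's computations, we also find all blocked pairs of the groups in (a). We show that, apart from $T$, they are the only primitive examples whose socle has simple factors in the range of his search (Proposition~\ref{p:complete}).

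The second direction sharpens ``at least one fixed point'' to ``exactly one fixed point'', by passing to a transitive extension. In fact one can choose freely which fixed points survive in the extension.

\begin{theorem}\label{t:select}
Let $K$ be a transitive permutation group on $\Delta$, and let $a,b\in\Delta$, possibly equal. For each $k\in K_{a\to b}$ choose any subset $\Phi(k)\subseteq\Fix(k)$.

Then there is a transitive permutation group $G$ on a set $\Omega$, with a soluble normal subgroup $N$, such that the action of $G/N$ on the $N$-orbits can be identified with that of $K$ on $\Delta$. Moreover, there are distinct points $\alpha,\beta\in\Omega$, lying over $a,b$ respectively, with the following properties.
\begin{enumerate}
\item[(i)] The map $G_{\alpha\to\beta}\to K_{a\to b}$ is surjective, and its fibres have equal size.
\item[(ii)] If $g\in G_{\alpha\to\beta}$ has image $k$, then the projection $\Omega\to\Delta$ maps $\Fix(g)$ bijectively onto $\Phi(k)$.
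\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $K$ be a transitive group with a blocked pair, for instance $T$ or one of the groups $T\wr P$. Then $K$ is the group induced on a block system by a transitive group $G$ with points $\alpha\ne\beta$ such that every element of $G_{\alpha\to\beta}$ has exactly one fixed point.
\item[(b)] Let $m_1,\dots,m_d$ be any nonempty list of nonnegative integers. There is a soluble transitive group $G$ with points $\alpha\neq\beta$ such that, for every $j$, the proportion of elements of $G_{\alpha\to\beta}$ with exactly $j$ fixed points is $|\{i:m_i=j\}|/d$.
\end{enumerate}
In particular, the conjecture in Problem 21.99 is false, even for soluble groups.
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{t:select} to a blocked pair $(a,b)$ and let each $\Phi(k)$ consist of one point.

For (b), repeat the whole list if necessary, so that $d\ge m_i$ for all $i$. Let $K=C_d\wr C_2$ act on two blocks of size $d$, and take $a=b$. Then $K_{a\to a}$ has $d$ elements $k_1,\dots,k_d$, each of which fixes the block of $a$ pointwise. Choose $\Phi(k_i)$ of size $m_i$. The resulting group $G$ is soluble because $N$ and $K$ are. The last assertion is the case $d=m_1=1$.
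\end{proof}

The proof of Theorem~\ref{t:select} is elementary. It uses neither computation nor Theorem~\ref{t:muller}. The counterexamples to Problem 21.99 that it gives are imprimitive and very large. We do not decide whether Problem 21.99 has a primitive counterexample, or whether Problem 8.75 has a second almost simple one.

\section{Primitive groups}\label{s:primitive}

Let $L\le\Sym(\Gamma)$. In the product action of $L\wr\Sym(m)$ on $\Gamma^m$, an element $g=(g_1,\dots,g_m)\sigma$ acts by
\[
(g\omega)_i=g_i\,\omega_{\sigma^{-1}(i)}.
\]
The $i$th \emph{component} of a subgroup $G\le L\wr\Sym(m)$ is the group of all entries $g_i$ of those elements $(g_1,\dots,g_m)\sigma\in G$ for which $\sigma(i)=i$.

\begin{lemma}\label{l:up}
Suppose that $\alpha,\beta\in\Gamma^m$ differ only in coordinate $i$, and that $(\alpha_i,\beta_i)$ is blocked for $L$. Then every element of $L\wr\Sym(m)$ mapping $\alpha$ to $\beta$ has a fixed point.
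\end{lemma}

\begin{proof}
Let $g=(g_1,\dots,g_m)\sigma$ map $\alpha$ to $\beta$. Let $\ell$ be the length of the cycle of $\sigma$ through $i$, and put $i_j=\sigma^j(i)$. For $1\le j<\ell$ we have $g_{i_j}\alpha_{i_{j-1}}=\beta_{i_j}=\alpha_{i_j}$. We also have $g_i\alpha_{i_{\ell-1}}=\beta_i$. Hence the cycle product
\begin{equation}\label{e:cycle}
c=g_i\,g_{i_{\ell-1}}\cdots g_{i_1}\in L
\end{equation}
maps $\alpha_i$ to $\beta_i$, and so it fixes some $\gamma\in\Gamma$. Define $\omega\in\Gamma^m$ by
\[
\omega_i=\gamma,\qquad \omega_{i_j}=g_{i_j}\cdots g_{i_1}\gamma\quad(1\le j<\ell),
\]
and by $\omega_s=\alpha_s$ for all $s$ outside the cycle. On the cycle, $g\omega$ agrees with $\omega$ by construction and because $c\gamma=\gamma$. Outside it, $(g\omega)_s=(g\alpha)_s=\beta_s=\omega_s$. Thus $g\omega=\omega$.
\end{proof}

\begin{lemma}\label{l:down}
Let $S\le L$ be transitive on $\Gamma$, and let $S^m\le G\le L\wr\Sym(m)$. Suppose that the $i$th component of $G$ is $L$. If $(\alpha,\beta)$ is blocked for $G$ and $\alpha_i\ne\beta_i$, then $(\alpha_i,\beta_i)$ is blocked for $L$.
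\end{lemma}

\begin{proof}
Let $l\in L$ map $\alpha_i$ to $\beta_i$. Choose $g=(g_1,\dots,g_m)\sigma\in G$ with $\sigma(i)=i$ and $g_i=l$. Then $(g\alpha)_i=\beta_i$. After multiplying $g$ on the left by an element of $S^m$ with $i$th entry $1$, we may assume that $g\alpha=\beta$. So $g$ fixes some $\omega$, and then $l$ fixes $\omega_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:primitive}]
(a) The group $T$ is primitive and not regular, and $P$ is transitive. Hence $T\wr P$ is primitive \cite[Lemma 2.7A]{DM}. It has a blocked pair by Theorem~\ref{t:muller} and Lemma~\ref{l:up}.

(b) Let $G$ be primitive and not almost simple. By the O'Nan--Scott theorem \cite{LPS}, one of the following holds.
\begin{enumerate}
\item $G$ has a regular normal subgroup (affine and twisted wreath types).
\item The socle of $G$ is a power of a nonabelian simple group. Its simple factors are partitioned into sets of size at least $2$, and a point stabilizer in the socle is a product of full diagonal subgroups, one for each set (diagonal type, and product type built on it).
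\item $G$ acts on $\Gamma^m$ with $m\ge2$, is transitive on the coordinates, and satisfies $S^m\le G\le L_0\wr\Sym(m)$. Here $L_0$ is an almost simple primitive group on $\Gamma$ with socle $S$ (product type with an almost simple component).
\end{enumerate}
In case (2), omitting one simple factor from each set gives a regular subgroup. As noted in \cite{M1}, a group with a regular subgroup has no blocked pair. This settles cases (1) and (2).

In case (3), let $L$ be the first component of $G$, so that $S\le L\le L_0$. This is \emph{the component} of $G$. We use a standard normalization (see \cite{PS}). For each $i$, choose an element of $G$ that moves coordinate $1$ to coordinate $i$, taking the identity for $i=1$. Let $h_i\in L_0$ be its $i$th entry. If $(g_1,\dots,g_m)\sigma\in G$, then $h_{\sigma(i)}^{-1}g_{\sigma(i)}h_i$ is the first entry of an element of $G$ fixing coordinate $1$, so it lies in $L$. After conjugating by $(h_1,\dots,h_m)$ we therefore have
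\[
S^m\le G\le L\wr\Sym(m).
\]
Every component is now an $L$-conjugate of the first, and so equals $L$. The group $L$ is primitive, since a nontrivial $L$-invariant partition of $\Gamma$ would give a nontrivial $G$-invariant partition of $\Gamma^m$. By Lemmas~\ref{l:up} and~\ref{l:down}, $G$ has a blocked pair if and only if $L$ has one.
\end{proof}

The next proposition is not used elsewhere. It depends on two further results of M\"uller:
\begin{enumerate}
\item[(C1)] the blocked pairs of $T$ on $\Gamma_0$ form a single $T$-orbit \cite[Remark (b)]{M1};
\item[(C2)] $T$ on $\Gamma_0$ is the only almost simple primitive group with a blocked pair whose socle has order at most $20{,}158{,}709{,}760$ \cite{M1,M2}.
\end{enumerate}
Both were obtained with the help of a computer.

\begin{proposition}\label{p:complete}
\leavevmode
\begin{enumerate}
\item[(a)] Let $P\le\Sym(m)$ be transitive. A pair $(\alpha,\beta)$ is blocked for $T\wr P$ if and only if $\alpha$ and $\beta$ differ in exactly one coordinate $i$, and $(\alpha_i,\beta_i)$ is blocked for $T$.
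\item[(b)] Let $G$ be primitive with socle $S^m$, where $m\ge1$ and $S$ is simple of order at most $20{,}158{,}709{,}760$. Then $G$ has a blocked pair if and only if it is permutation isomorphic to $T\wr P$ on $\Gamma_0^m$ for some transitive $P\le\Sym(m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemmas~\ref{l:up} and~\ref{l:down}, it suffices to exclude a blocked pair $(\alpha,\beta)$ that differs in two or more coordinates. We may assume that $\alpha=(a,\dots,a)$. Put $H=T_a$ and $D=\{t\in T:(a,ta)\text{ is blocked}\}$. By (C1), $D$ is a single double coset of $H$. By Lemma~\ref{l:down} we can write $\beta_j=x_ja$, with $x_j\in D$ if $\beta_j\neq a$ and $x_j=1$ otherwise.

Fix $i$ with $\beta_i\ne a$. Since $P$ is transitive, there is $\sigma\in P$ whose cycle through $i$ contains $e\ge2$ coordinates in which $\alpha$ and $\beta$ differ. For any choice of $g_j\in x_jH$, the element $(g_1,\dots,g_m)\sigma$ maps $\alpha$ to $\beta$. It therefore has a fixed point, and so does its cycle product \eqref{e:cycle}. These cycle products fill a set $y_1Hy_2H\cdots y_eH$ with all $y_j\in D$, and their $H$-conjugates fill $D^e$. So $D^e$ contains no derangement. As $D^e$ is a union of cosets $tH$, we get $D^e\subseteq H\cup D$.

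Consider the undirected graph on $\Gamma_0$ whose edges are the blocked pairs. The set $D^ea$ consists of the ends of the walks of length $e$ from $a$, so all these ends are within distance $1$ of $a$. The graph is connected, because $T$ is primitive. Its valency is at most $|H|=52$, and $|\Gamma_0|>1+52+52^2$. So there are vertices at distance $2$ and at distance $3$ from $a$. One of them is the end of a walk of length $e$, a contradiction.

(b) If $G$ has a blocked pair, then by Theorem~\ref{t:primitive}(b) and (C2) it is $T$ on $\Gamma_0$, or has this group as its component. Thus $T^m\le G\le T\wr\Sym(m)$, and so $G=T\wr P$ with $P$ transitive. The converse follows from Theorems~\ref{t:muller} and~\ref{t:primitive}(a).
\end{proof}

\section{Proof of Theorem~\ref{t:select}}

We extend the action three times. After the first step, the elements of the transporter all have the same order $n$ and generate distinct cyclic subgroups. After the second, the $n$th power of a transporter element is a label that identifies its image in the previous group. Each point then receives a list of labels. In the third step, a fixed point of an element survives exactly when the label of that element is on the list of that point.

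\subsection{Affine extensions}
All three steps use the following standard construction. Let $J$ act transitively on $\Sigma$. Let $M$ be a finite $J$-module, and let $(W_x)_{x\in\Sigma}$ be subgroups of $M$ with $jW_x=W_{jx}$ for all $j\in J$. Then $M\rtimes J$ acts on
\[
\widetilde\Sigma=\{(x,\,y+W_x):x\in\Sigma,\ y\in M\}
\]
by the rule
\[
(t,j)(x,\,y+W_x)=(jx,\ t+jy+W_{jx}).
\]
The orbits of $M$ are the fibres of $\widetilde\Sigma\to\Sigma$, so this action is transitive.

Given $s,s'\in\Sigma$ and $v\in M$, the \emph{lift of $(s,s')$ by $v$} is the pair of points $(s,W_s)$ and $(s',v+W_{s'})$. Its transporter is
\begin{equation}\label{e:transporter}
\{(t,j): j\in J_{s\to s'},\ t\in v+W_{s'}\}.
\end{equation}
Every fixed point of $(t,j)$ lies over a fixed point $x$ of $j$. The fixed points over $x$ correspond to the solutions $y\in M/W_x$ of
\begin{equation}\label{e:fixed}
(1-j)y\equiv t\pmod{W_x}.
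\end{equation}

For a subgroup $Y\le J$, we write $M^Y$ for the set of vectors fixed by $Y$. We write $\widehat Y$ for the sum of the elements of $Y$ in a group algebra.

\begin{lemma}\label{l:unique}
Suppose that $M$ is a vector space over a field whose characteristic does not divide $|J|$. If $jx=x$ and $M^{\gen j}\subseteq W_x$, then for every $t\in M$ the element $(t,j)$ has exactly one fixed point over $x$.
\end{lemma}

\begin{proof}
By averaging over $\gen j$, every $j$-fixed vector of $M/W_x$ is the image of a vector in $M^{\gen j}$, and hence is zero. So $1-j$ is invertible on $M/W_x$, and \eqref{e:fixed} has exactly one solution.
\end{proof}

\subsection{The first extension}
Let $K$, $\Delta$, $a$, $b$ and $\Phi$ be as in Theorem~\ref{t:select}. Choose an odd prime $r$ not dividing $|K|$, and put $n=r|K|$ and $C=\ZZ/n\ZZ$. By the Chinese remainder theorem, there is a monic quadratic $\mu\in C[X]$ that is irreducible modulo every prime divisor of $n$. Let
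\[
R=C[X]/(\mu)=C\oplus C\theta,
\]
where $\theta$ is the image of $X$. For $c\in C$, the element $\theta+c$ divides $\mu(-c)$ in $R$, and $\mu(-c)$ is a unit of $C$. Hence
\[
\theta+C\subseteq R^\times.
\]

Let $J=K\times R^\times$ act on $\Delta\times R^\times$, with $R^\times$ acting on itself by multiplication. Take $M=R$, with $K$ acting trivially and $R^\times$ acting by multiplication. Put $W_{(\delta,w)}=wC$. We obtain a transitive action of
\[
K_1=R\rtimes(K\times R^\times)
\]
on a set $\Delta_1$. Let $(a_1,b_1)$ be the lift of $((a,1),(b,1))$ by $\theta$. Then $a_1\neq b_1$, since $\theta\notin C$. By \eqref{e:transporter}, the transporter from $a_1$ to $b_1$ lies in the subgroup $R\times K$ of $K_1$, and it equals
\[
X_1=(\theta+C)\times K_{a\to b}.
\]
For $\kappa=(e,k)\in X_1$ define
\[
\Phi_1(\kappa)=\{((\delta,e),\,eC):\delta\in\Phi(k)\}\subseteq\Delta_1.
\]
This makes sense because $e$ is a unit. Since $e+eC=eC$, the element $\kappa$ fixes each point of $\Phi_1(\kappa)$. The projection to $\Delta$ maps $\Phi_1(\kappa)$ bijectively onto $\Phi(k)$.

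Let $E=|K|R$ be the Sylow $r$-subgroup of the additive group of $R$. It is normal in $K_1$ and elementary abelian of order $r^2$. For $x\in\Delta_1$, let $E_x$ be the stabilizer of $x$ in $E$. If $x$ lies over $(\delta,w)$, then $E_x=E\cap wC$, which has order $r$.

\begin{lemma}\label{l:first}
Let $\kappa\in X_1$, and put $E_\kappa=E\cap\gen\kappa$.
\begin{enumerate}
\item[(a)] The element $\kappa$ has order $n$, and $\gen\kappa\cap X_1=\{\kappa\}$.
\item[(b)] The group $E_\kappa$ has order $r$, and $E=E_\kappa\times E_{b_1}$.
\item[(c)] If $\kappa$ fixes $x\in\Delta_1$, then $E_x=E_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kappa=(\theta+c,k)$. Then $\kappa^i=(i\theta+ic,k^i)$ and $k^n=1$. Comparing coefficients of $\theta$ gives (a). The group $E_\kappa$ is generated by $\kappa^{|K|}=(|K|(\theta+c),1)$. This element has order $r$ and does not lie in $E_{b_1}=E\cap C$, which gives (b). In (c) we have $E_\kappa\le E_x$, and both groups have order $r$.
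\end{proof}

\subsection{The second extension}
From now on $K_1$ is written multiplicatively. Choose a prime $p>|K_1|^2$. In the group algebra $\FF_p[K_1]$, put
\[
\varepsilon=1-r^{-2}\widehat E,\qquad A=\varepsilon\,\FF_p[K_1].
\]
The element $\varepsilon$ is a central idempotent. So $A$ is a $K_1$-module under left multiplication, and $\widehat EA=0$.

Apply the affine construction to $K_1$ on $\Delta_1$, with $M=A$ and $W_x=A^{E_x}$. We obtain a transitive action of $K_2=A\rtimes K_1$ on a set $\Delta_2$. Let $(a_2,b_2)$ be the lift of $(a_1,b_1)$ by $\varepsilon$. Its transporter is
\[
X_2=\{(t,\kappa):\kappa\in X_1,\ t\in\varepsilon+A^{E_{b_1}}\}.
\]
Define the \emph{label} of $\kappa\in X_1$ to be
\[
u_\kappa=\widehat{\gen\kappa}\,\varepsilon\in A.
\]

\begin{lemma}\label{l:second}
Let $g=(t,\kappa)\in X_2$. Then $g^n=(u_\kappa,1)$, and the projection $\Delta_2\to\Delta_1$ maps $\Fix(g)$ bijectively onto $\Fix(\kappa)$.
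\end{lemma}

\begin{proof}
Since $\kappa$ has order $n$, we have $g^n=(\widehat{\gen\kappa}\,t,1)$. Write $t=\varepsilon+w$ with $w\in A^{E_{b_1}}$. By Lemma~\ref{l:first}(b),
\[
r\,\widehat{E_\kappa}\,w=\widehat{E_\kappa}\,\widehat{E_{b_1}}\,w=\widehat E\,w=0.
\]
As $\widehat{\gen\kappa}$ is a left multiple of $\widehat{E_\kappa}$, it follows that $\widehat{\gen\kappa}\,w=0$. Hence $g^n=(u_\kappa,1)$.

If $\kappa$ fixes $x$, then $A^{\gen\kappa}\subseteq A^{E_\kappa}=W_x$ by Lemma~\ref{l:first}(c). By Lemma~\ref{l:unique}, $g$ has exactly one fixed point over $x$.
\end{proof}

\begin{lemma}\label{l:labels}
Every label is nonzero. If $\kappa,\lambda\in X_1$ and $h\in K_1$ satisfy $hu_\lambda\in\FF_pu_\kappa$, then $\lambda=\kappa$ and $h\in\gen\kappa$.
\end{lemma}

\begin{proof}
Since $|\gen\kappa\cap E|=r$, we have $\widehat{\gen\kappa}\,\widehat E=r\,\widehat{\gen\kappa E}$. Therefore
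\[
r\,u_\kappa=r\,\widehat{\gen\kappa}-\widehat{\gen\kappa E}.
\]
The coefficient of $ru_\kappa$ is $r-1$ on the $n$ elements of $\gen\kappa$. It is $-1$ on the other $(r-1)n$ elements of $\gen\kappa E$, and it is $0$ elsewhere. These three values are distinct in $\FF_p$, and $(r-1)n>n$ because $r\ge3$.

Thus $u_\kappa\ne0$. Moreover, in any nonzero scalar multiple of $u_\kappa$ there is a unique nonzero coefficient that occurs exactly $n$ times, and it occurs on $\gen\kappa$. The corresponding set for $hu_\lambda$ is $h\gen\lambda$. So $hu_\lambda\in\FF_pu_\kappa$ implies $h\gen\lambda=\gen\kappa$. It follows that $h\in\gen\kappa$ and $\gen\lambda=\gen\kappa$. By Lemma~\ref{l:first}(a), $\lambda=\kappa$.
\end{proof}

For $x\in\Delta_1$, define the \emph{list} of $x$ to be
\[
Z_x=\{hu_\lambda:\ \lambda\in X_1,\ h\in K_1,\ x\in h\Phi_1(\lambda)\}\subseteq A.
\]
Clearly $hZ_x=Z_{hx}$ for all $h\in K_1$.

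\begin{lemma}\label{l:lists}
Let $\kappa\in X_1$ and $x\in\Delta_1$. If $x\in\Phi_1(\kappa)$, then $u_\kappa\in Z_x$. If $x\notin\Phi_1(\kappa)$, then $Z_x\cap\FF_pu_\kappa=\varnothing$.
\end{lemma}

\begin{proof}
For the first claim take $\lambda=\kappa$ and $h=1$. For the second, suppose that $hu_\lambda\in\FF_pu_\kappa$ with $x\in h\Phi_1(\lambda)$. By Lemma~\ref{l:labels}, $\lambda=\kappa$ and $h\in\gen\kappa$. As $\kappa$ fixes $\Phi_1(\kappa)$ pointwise, we get $x\in\Phi_1(\kappa)$.
\end{proof}

\subsection{The third extension}
We identify $A$ with the abelian normal subgroup $A\rtimes1$ of $K_2$. Conjugation by $(t,h)\in K_2$ acts on $A$ as $h$ does. Choose a prime $q>|K_2|$, and let
\[
V=\FF_q[K_2]
\]
be the left regular module. All sums and products of group elements below are taken in $\FF_q[K_2]$. For a point $\xi\in\Delta_2$ lying over $x\in\Delta_1$, put
\[
U_\xi=\sum_{z\in Z_x}V^{\gen z}.
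\]
Since $hZ_x=Z_{hx}$ for $h\in K_1$, we have $gU_\xi=U_{g\xi}$ for all $g\in K_2$. The affine construction, with $M=V$ and the subspaces $U_\xi$, gives a transitive action of
\[
G=V\rtimes K_2
\]
on a set $\Omega$. It remains to choose the vector by which we lift $(a_2,b_2)$.

For $g\in X_2$ with image $\kappa\in X_1$, put
\[
Z(\kappa)=\bigcup_{x\in\Delta_1\setminus\Phi_1(\kappa)}Z_x,
\qquad
f_g=\widehat{\gen g}\prod_{z\in Z(\kappa)}(1-z)\ \in\FF_q[K_2].
\]
The factors $1-z$ commute with each other, because $A$ is abelian. An empty product is $1$.

\begin{lemma}\label{l:obstruction}
Let $g\in X_2$ have image $\kappa\in X_1$. Then:
\begin{enumerate}
\item[(a)] $f_g(1-g)=0$;
\item[(b)] $f_gU_\xi=0$ whenever $\xi\in\Delta_2$ lies over a point outside $\Phi_1(\kappa)$, and in particular $f_gU_{b_2}=0$;
\item[(c)] $f_g\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $Z(\kappa)$ is invariant under $\kappa$, and hence under conjugation by $g$. So $g$ commutes with $\prod_{z\in Z(\kappa)}(1-z)$. The claim now follows from $\widehat{\gen g}(1-g)=0$.

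(b) If $z\in Z(\kappa)$, then $f_g$ is a left multiple of $1-z$, so it annihilates $V^{\gen z}$. This proves the first claim. Since $\kappa a_1=b_1$ and $a_1\neq b_1$, the element $\kappa$ does not fix $b_1$. Thus $b_1\notin\Phi_1(\kappa)$, which gives the second claim.

(c) The element $\kappa$ has order $n$, and $g^n=u_\kappa$ by Lemma~\ref{l:second}. So $\gen g\cap A=\gen{u_\kappa}$. The part of $f_g$ supported on $A$ is therefore
\[
f=\widehat{\gen{u_\kappa}}\prod_{z\in Z(\kappa)}(1-z)\in\FF_q[A],
\]
and it suffices to show that $f\ne0$.

By Lemma~\ref{l:lists}, no $z\in Z(\kappa)$ lies in the subspace $\FF_pu_\kappa$ of $A$. So among the linear maps $A\to\FF_p$ that vanish at $u_\kappa$, the proportion vanishing at a given $z\in Z(\kappa)$ is $1/p$. Also $|Z(\kappa)|\le|K_1|\,|X_1|<p$. Hence there is a linear map $\chi\colon A\to\FF_p$ with $\chi(u_\kappa)=0$ and $\chi(z)\ne0$ for all $z\in Z(\kappa)$.

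Let $\zeta$ be a primitive $p$th root of unity in an extension field of $\FF_q$; it exists because $q\neq p$. The character $z\mapsto\zeta^{\chi(z)}$ of $A$ extends to an algebra homomorphism on $\FF_q[A]$. This homomorphism sends $f$ to
\[
p\prod_{z\in Z(\kappa)}\bigl(1-\zeta^{\chi(z)}\bigr)\neq0.\qedhere
\]
\end{proof}

By Lemma~\ref{l:obstruction}(c), the subspace $\{v\in V:f_gv=0\}$ does not contain $1$, so it has at most $|V|/q$ elements. Since $|X_2|<q$, we can choose $v\in V$ such that
\begin{equation}\label{e:v}
f_gv\neq0\qquad\text{for all }g\in X_2.
\end{equation}
Let $(\alpha,\beta)$ be the lift of $(a_2,b_2)$ by $v$. Then $\alpha\ne\beta$, because $a_1\ne b_1$.

\subsection{Counting the fixed points}
By \eqref{e:transporter}, an element of $G_{\alpha\to\beta}$ has the form $(t,g)$ with $g\in X_2$ and $t\in v+U_{b_2}$. Let $\kappa\in X_1$ and $k\in K_{a\to b}$ be its images. Every fixed point of $(t,g)$ lies over a fixed point of $g$ in $\Delta_2$. By Lemma~\ref{l:second}, the fixed points of $g$ consist of exactly one point $\xi$ over each $x\in\Fix(\kappa)$. There are two cases.

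\smallskip
\emph{Case 1: $x\in\Phi_1(\kappa)$.} Then $g^n=u_\kappa\in Z_x$ by Lemmas~\ref{l:second} and~\ref{l:lists}. Hence
\[
V^{\gen g}\subseteq V^{\gen{u_\kappa}}\subseteq U_\xi.
\]
By Lemma~\ref{l:unique}, $(t,g)$ has exactly one fixed point over $\xi$.

\smallskip
\emph{Case 2: $x\notin\Phi_1(\kappa)$.} If $(t,g)$ had a fixed point over $\xi$, then \eqref{e:fixed} would give
\[
v\in(1-g)V+U_\xi+U_{b_2}.
\]
By Lemma~\ref{l:obstruction}(a) and (b), $f_g$ annihilates the right-hand side. This contradicts \eqref{e:v}. So $(t,g)$ has no fixed point over $\xi$.

\smallskip
Thus the fixed points of $(t,g)$ project bijectively onto $\Phi_1(\kappa)$, and hence bijectively onto $\Phi(k)$. This proves (ii). Property (i) follows from \eqref{e:transporter}, applied at each of the three steps.

Let $N$ be the kernel of the natural map $G\to K$. It has a normal series with abelian factors $V$, $A$, $R$ and $R^\times$, so it is soluble. Each of these factors is transitive on the fibres of the corresponding map in the chain
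\[
\Omega\to\Delta_2\to\Delta_1\to\Delta\times R^\times\to\Delta.
\]
So the $N$-orbits are exactly the fibres of $\Omega\to\Delta$.

Finally, the kernel of the action of $G$ on $\Omega$ lies in $N\cap G_\alpha$, because $K$ is faithful on $\Delta$. Factoring it out makes $G$ a permutation group and preserves all the properties above. This completes the proof of Theorem~\ref{t:select}.\qed

\end{document}
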